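\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rtp}[2]{R_{#1,#2}^{>0}}
\newcommand{\Rtn}[2]{R_{#1,#2}^{<0}}
\newcommand{\Rcell}[2]{\mathring{R}_{#1,#2}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\newword}[1]{{\bfseries\itshape #1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spn}{span}

\title{Opposed Richardson cells via rank-one identities}
\author{Claude}
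\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barkley and Karp (2026) proved that opposition between a totally nonnegative Borel subgroup and a totally nonpositive one is determined by the Richardson cells in which they lie. Their argument runs through the Mirkovi\'c--Vilonen basis. We give a short proof, uniform in all types, which needs only the Marsh--Rietsch parametrization of the cells and two identities between $2\times2$ matrices. It uses no positive basis, no braid moves, and no folding. We also derive their theorem on totally positive maximal tori, conjectured by Lusztig (2024), directly from the Gauss decomposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

\noindent Lusztig \cite{Lus94} extended total positivity from matrices to split reductive groups and their flag varieties. His definitions are elementary, but many proofs in the subject depend on a deep fact: irreducible representations have bases in which the Chevalley generators act by nonnegative matrices. In this paper we remove that dependence from the main result of a recent paper of Barkley and Karp \cite{BK26}.

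\subsection{Opposition for Richardson cells}
Let $G$ be a simply connected semisimple group split over $\RR$, with Weyl group $W$ and flag variety $\cB$. The totally nonnegative and totally nonpositive parts of $\cB$ decompose into cells \cite{Lus94,Rie99}:
\[
\cB_{\ge0}=\bigsqcup_{v\le w}\Rtp{v}{w}
\quad\text{ and }\quad
\cB_{\le0}=\bigsqcup_{v\le w}\Rtn{v}{w}.
\]
Two Borel subgroups are \emph{opposed} when they meet in a maximal torus. For $G=\SL_n(\CC)$, this says that the corresponding flags $F_\bullet$ and $F'_\bullet$ satisfy $F_k\oplus F'_{n-k}=\CC^n$ for all $k$. Our aim is a new proof of the following result.

\begin{theorem}[{Barkley and Karp \cite[Theorems 1.5 and 5.1]{BK26}}]\label{thm:main}
Let $v\le w$ and $v'\le w'$ in $W$. If some element of $\Rtp{v}{w}$ is opposed to some element of $\Rtn{v'}{w'}$, then every element of $\Rtp{v}{w}$ is opposed to every element of $\Rtn{v'}{w'}$.
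\end{theorem}

This theorem underlies both the notion of opposed Bruhat intervals and the cell decomposition of the space of totally nonnegative framed maximal tori in \cite{BK26}. It is special to opposition, in that the cells do not determine the relative position of two flags.

\begin{example}
Let $G=\SL_3(\CC)$. The flags $\spn(e_2)\subset\spn(e_2,e_1-ce_3)$, for $c>0$, form a cell of $\cB_{\ge0}$ and also a cell of $\cB_{\le0}$. Two of them may be equal or distinct, depending on the parameters. They are never opposed, since they share a line.
\end{example}

The proof in \cite{BK26} tests opposition by a matrix coefficient, which it expands in a positive weight basis and the dual basis. The existence of such a basis in all types is taken from work of Baumann, Kamnitzer, and Knutson \cite{BKK21} on the Mirkovi\'c--Vilonen basis, and so rests on the geometric Satake correspondence. One must then show that the coordinates of a flag all have the same sign, and that their vanishing pattern is constant on each cell. The last step adapts an argument of Rietsch and Williams \cite{RW08}, which combines the cell parametrizations of Marsh and Rietsch \cite{MR04} with subtraction-free braid moves \cite{BZ97}.

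We use the same matrix coefficient, but we never expand it, and of the inputs above we keep only the parametrization. It writes the points of a cell using products of elements $y_i(t)$, with $t>0$, and Weyl group representatives $\dot s_i$. The minus sign in $\dot s_i$ is the only obstacle to a subtraction-free formula, and we remove it with the identity
\[
\begin{bmatrix}1&z\\0&1\end{bmatrix}
\begin{bmatrix}0&-1\\1&0\end{bmatrix}
\begin{bmatrix}1&z^{-1}\\0&1\end{bmatrix}
=
\begin{bmatrix}z&0\\1&z^{-1}\end{bmatrix}.
\]
The right-hand side is totally nonnegative for $z>0$. On the left-hand side, the first factor disappears at $z=0$, while the last factor acts trivially wherever $\dot s_i$ occurs in the parametrization. It follows that the polynomial which tests opposition on a pair of cells is either zero or subtraction-free (Theorem~\ref{thm:sf}), and Theorem~\ref{thm:main} is an immediate consequence.

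The individual ingredients are known. The trivial action just mentioned goes back to \cite[Lemma 11.4]{MR04}. Bao and He \cite{BH21}, following Lusztig \cite{Lus20}, use it to replace $\dot s_i$ by a permutation of the canonical basis. Subtraction-free versions of the parametrization are studied by Galashin, Karp, and Lam \cite[Section 5]{GKL22}, and the device of setting parameters to zero appears in \cite{RW08}. Our contribution is to combine these through the identity above, so that no basis is needed. We do not recover the information about individual coordinates which \cite{BK26} uses to study Bruhat interval polytopes.

\subsection{Totally positive maximal tori}
Lusztig \cite{Lus24} calls a maximal torus \emph{totally positive} if it is the intersection of a totally positive Borel subgroup and a totally negative one. The following was conjectured by him and first proved in \cite{BK26}.

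\begin{theorem}[{Barkley and Karp \cite[Theorem 1.2]{BK26}}]\label{thm:tori}
Every totally positive maximal torus of $G$ contains a totally positive element of $G$.
\end{theorem}

The proof in \cite{BK26} finds the leading term of every generalized minor and applies a criterion of Fomin and Zelevinsky \cite{FZ00}. We prove the full form of the conjecture (Theorem~\ref{thm:conjecture}) by computing two Gauss decompositions. This part is independent of the proof of Theorem~\ref{thm:main}.

\subsection{Outline}
Section~\ref{sec:background} fixes notation and states the parametrization. Section~\ref{sec:sf} proves Theorem~\ref{thm:main}, and Section~\ref{sec:tori} proves Theorem~\ref{thm:tori}.

\section{Background}\label{sec:background}

\noindent Our notation mostly agrees with that of \cite{BK26}. For standard facts on algebraic groups, see \cite{Spr98}.

\subsection{Algebraic groups}
We identify $G$ with its complex points and write $g\cdot H\coloneqq gHg^{-1}$. Fix a pinning. Thus we have opposite Borel subgroups $B_\pm=T_0U_\pm$, simple roots $\alpha_i$ for $i\in I$, and homomorphisms $\phi_i:\SL_2\to G$, under which
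\[
\begin{bmatrix}1&c\\0&1\end{bmatrix}\mapsto x_i(c),\quad
\begin{bmatrix}1&0\\c&1\end{bmatrix}\mapsto y_i(c),\quad
\begin{bmatrix}c&0\\0&c^{-1}\end{bmatrix}\mapsto\alpha_i^\vee(c),\quad
\begin{bmatrix}0&-1\\1&0\end{bmatrix}\mapsto\dot s_i.
\]
Let $U_\beta$ be the root subgroup of a root $\beta$. For $w\in W$, the representative $\dot w$ is the product of the $\dot s_i$ along any reduced expression, and $w_0$ is the longest element. Recall that $ws_i>w$ if and only if $w\alpha_i$ is a positive root. For $t\in T_0$ and $i\ne j$, we have
\begin{equation}\label{eq:commute}
\begin{gathered}
tx_i(c)t^{-1}=x_i(\alpha_i(t)c),\qquad ty_i(c)t^{-1}=y_i(\alpha_i(t)^{-1}c),\\
x_i(c)y_j(d)=y_j(d)x_i(c).
\end{gathered}
\end{equation}
Multiplying $2\times2$ matrices gives our two rank-one identities:
\begin{align}
x_i(c)\,y_i(d)&=y_i\Big(\frac{d}{1+cd}\Big)\,\alpha_i^\vee(1+cd)\,x_i\Big(\frac{c}{1+cd}\Big),\label{eq:exchange}\\
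x_i(z)\,\dot s_i\,x_i(z^{-1})&=y_i(z^{-1})\,\alpha_i^\vee(z).\label{eq:key}
\end{align}

We use two anti-automorphisms of $G$ (cf.\ \cite{FZ99}). The transpose $a\mapsto a^\tr$ fixes $T_0$ pointwise and exchanges $x_i(c)$ with $y_i(c)$. For the other, fix $\epsilon\in T_0$ with $\alpha_i(\epsilon)=-1$ for all $i$, and set $a^\iota\coloneqq\epsilon a^{-1}\epsilon^{-1}$. Then $\iota$ fixes every $x_i(c)$ and $y_i(c)$, and inverts the elements of $T_0$.

\subsection{Total positivity and total negativity}
For a reduced expression $w_0=s_{i_1}\cdots s_{i_l}$, let $U_-^{>0}$ be the set of products $y_{i_1}(t_1)\cdots y_{i_l}(t_l)$ with all $t_k>0$. This set is independent of the reduced expression \cite[Section 2]{Lus94}. Put $U_+^{>0}\coloneqq(U_-^{>0})^\tr$ and $U_\pm^{<0}\coloneqq(U_\pm^{>0})^{-1}=\epsilon\cdot U_\pm^{>0}$. In the variety $\cB$ of Borel subgroups, define
\[
\cB_{>0}\coloneqq\{u\cdot B_+\mid u\in U_-^{>0}\}
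\quad\text{ and }\quad
\cB_{<0}\coloneqq\{u\cdot B_+\mid u\in U_-^{<0}\},
\]
with Euclidean closures $\cB_{\ge0}$ and $\cB_{\le0}$. The cells $\Rtp{v}{w}$ and $\Rtn{v}{w}$ are the intersections of these closures with $\Rcell{v}{w}\coloneqq(B_-\dot v\cdot B_+)\cap(B_+\dot w\cdot B_+)$. Conjugation by $\epsilon$ takes $\cB_{\ge0}$ to $\cB_{\le0}$ and preserves $\Rcell{v}{w}$, so
\begin{equation}\label{eq:negative}
\Rtn{v}{w}=\epsilon\cdot\Rtp{v}{w}.
\end{equation}

Given a word $(i_1,\dots,i_n)$ in $I$ and a subset $J\subseteq\{1,\dots,n\}$, set $v_0\coloneqq e$ and
\[
(v_k,g_k)\coloneqq
\begin{cases}
(v_{k-1}s_{i_k},\ \dot s_{i_k}),&\text{if }k\in J;\\
(v_{k-1},\ y_{i_k}(t_k)),&\text{if }k\notin J.
\end{cases}
\]
If $v_{k-1}s_{i_k}>v_{k-1}$ for every $1\le k\le n$, we call $g_1\cdots g_n$ a \newword{Marsh--Rietsch product} with parameters $(t_k)_{k\notin J}$. For instance, $\dot w_0$ is such a product, with no parameters. The following is the only theorem on total positivity that we use to prove Theorem~\ref{thm:main}.

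\begin{theorem}[{Marsh and Rietsch \cite[Lemma 3.5 and Theorem 11.3]{MR04}}]\label{thm:MR}
Let $v\le w$, and fix a reduced word $(i_1,\dots,i_n)$ for $w$. Exactly one subset $J$ gives a Marsh--Rietsch product with $v_n=v$, and for this product
\[
\Rtp{v}{w}=\{g_1\cdots g_n\cdot B_+\mid t_k>0\text{ for all }k\notin J\}.
\]
\end{theorem}

\subsection{Opposition for Borel subgroups}
Let $\rho$ be the sum of the fundamental weights, and let $\xi$ be a highest weight vector in the irreducible representation of highest weight $\rho$. For $a\in G$, let $\Delta(a)\xi$ be the component of $a\xi$ of weight $\rho$. The regular function $\Delta$ is left $U_-$-invariant and right $U_+$-invariant. It restricts to $\rho$ on $T_0$, and vanishes on $\dot wT_0$ for $w\ne e$, because $w\rho\ne\rho$. By the Bruhat decomposition, $\Delta(a)\ne0$ exactly when $a\in B_-B_+$. Consequently the function
\[
D(a)\coloneqq\Delta(a^\tr\dot w_0)
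\]
is $U_+$-invariant on both sides, and $D(a)\ne0$ exactly when $a\in B_+\dot w_0B_+$.

\begin{lemma}\label{lem:test}
For $g,h\in G$, the Borel subgroups $g\cdot B_+$ and $\epsilon h\cdot B_+$ are opposed if and only if $D(h^\iota g)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $(\epsilon h)^{-1}g=\epsilon^{-1}h^\iota g$ lies in $B_+\dot wB_+$. Then the given pair is conjugate to $(\dot w\cdot B_+,B_+)$, which is opposed precisely when $w=w_0$.
\end{proof}

\section{Opposition is subtraction-free}\label{sec:sf}

\noindent Let $\FF$ be the field of rational functions over $\CC$ in countably many variables. Let $K\subseteq\FF$ consist of the quotients $P/Q$, where $P$ and $Q$ are nonzero polynomials with nonnegative real coefficients. The set $K$ is closed under addition, multiplication, and division. We work in $G(\FF)$, where the identities and invariance properties of Section~\ref{sec:background} remain valid. We will deduce Theorem~\ref{thm:main} from the following statement.

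\begin{theorem}\label{thm:sf}
If $g$ and $h$ are Marsh--Rietsch products with parameters in $K$, then $D(h^\iota g)\in K\cup\{0\}$.
\end{theorem}

Both theorems are proved at the end of the section. We first show the method in a small case.

\begin{example}
Let $G=\SL_3(\CC)$, so that $D(a)=a_{31}(a_{21}a_{32}-a_{22}a_{31})$. The products $g=\dot s_2y_1(t_1)$ and $h=y_1(t_2)y_2(t_3)$ parametrize $\Rtp{s_2}{s_2s_1}$ and $\Rtp{e}{s_1s_2}$. Replacing $\dot s_2$ by $y_2(z^{-1})\alpha_2^\vee(z)$ turns $h^\iota g$ into the totally nonnegative matrix
\[
\begin{bmatrix}
1&0&0\\
t_2+t_1z&z&0\\
t_1+t_2t_3+t_1t_3z&1+t_3z&z^{-1}
\end{bmatrix},
\]
on which $D$ equals $t_2(t_1+t_2t_3+t_1t_3z)$. The matrix has a pole at $z=0$, but its first two columns specialize to those of $h^\iota g$. Hence $D(h^\iota g)=t_2(t_1+t_2t_3)$, and the cells $\Rtp{s_2}{s_2s_1}$ and $\Rtn{e}{s_1s_2}$ are opposed.
\end{example}

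Let $M\subseteq G(\FF)$ be the monoid generated by all $x_i(c)$, $y_i(c)$, and $\alpha_i^\vee(c)$ with $c\in K$. Note that $M^\tr=M^\iota=M$. We call a regular function $f\in\FF\otimes\CC[G]$ \newword{subtraction-free} if $f(M)\subseteq K\cup\{0\}$. Our starting point is the usual triangular decomposition of $M$, as in \cite[Section 2]{Lus94}.

\begin{lemma}\label{lem:delta}
The function $\Delta$ is subtraction-free.
\end{lemma}

\begin{proof}
Let $M_+$, $M_-$, and $M_0$ be the submonoids generated by the $x_i(c)$, the $y_i(c)$, and the $\alpha_i^\vee(c)$, respectively, for $c\in K$. By \eqref{eq:commute}, the group $M_0$ normalizes $M_\pm$. By \eqref{eq:commute} and \eqref{eq:exchange}, we have $x_i(K)y_j(K)\subseteq M_-M_0\,x_i(K)$ for all $i$ and $j$. Induction on the length of a word in $M_-$ gives $x_i(K)M_-\subseteq M_-M_0\,x_i(K)$. Thus $M_-M_0M_+$ is stable under left multiplication by every generator of $M$, so it equals $M$. Therefore $\Delta(M)=\rho(M_0)\subseteq K$.
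\end{proof}

The next lemma lets us discard the factor $x_i(z^{-1})$ in \eqref{eq:key}. It is a form of \cite[Lemma 11.4]{MR04}, and we include a proof.

\begin{lemma}\label{lem:absorb}
Let $g_1\cdots g_n$ be a Marsh--Rietsch product, let $k\in J$, and set $g'\coloneqq g_{k+1}\cdots g_n$. Then $x_{i_k}(c)g'\in g'U_+$ for all $c$.
\end{lemma}

\begin{proof}
Let $N_j\coloneqq U_+\cap\dot v_j^{-1}U_-\dot v_j$, which is generated by the $U_\beta$ with $\beta>0$ and $v_j\beta<0$. Since $v_k\alpha_{i_k}=-v_{k-1}\alpha_{i_k}<0$, we have $x_{i_k}(c)\in N_k$. As $N_n\subseteq U_+$, it suffices to show that $g_j^{-1}N_{j-1}g_j\subseteq N_j$ for all $j$.

Write $i\coloneqq i_j$, so that $v_{j-1}\alpha_i>0$. This inequality has two consequences. First, $N_{j-1}$ lies in the group generated by the $U_\beta$ with $\beta>0$ and $\beta\ne\alpha_i$. That group is the unipotent radical of the parabolic subgroup generated by $B_+$ and $\phi_i(\SL_2)$, so $g_j$ normalizes it. Hence $g_j^{-1}N_{j-1}g_j\subseteq U_+$. Second, $\dot v_{j-1}g_j\dot v_j^{-1}\in U_-$, since this element is the identity if $j\in J$ and lies in $U_{-v_{j-1}\alpha_i}$ otherwise. Hence
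\[
g_j^{-1}N_{j-1}g_j\subseteq(\dot v_{j-1}g_j)^{-1}U_-(\dot v_{j-1}g_j)=\dot v_j^{-1}U_-\dot v_j.\qedhere
\]
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:translate}
Let $f$ be subtraction-free and right $U_+$-invariant, and let $g=g_1\cdots g_n$ be a Marsh--Rietsch product with parameters in $K$. Then $a\mapsto f(ag)$ is subtraction-free.
\end{proposition}

\begin{proof}
Set $f_k(a)\coloneqq f(ag_{k+1}\cdots g_n)$, so that $f_n=f$ and $f_{k-1}(a)=f_k(ag_k)$. Assuming that $f_k$ is subtraction-free, we show that $f_{k-1}$ is too. This is clear if $k\notin J$, since then $g_k\in M$.

Suppose that $k\in J$, and write $g_k=\dot s_i$. Given $m\in M$, choose a variable $z$ which does not occur in $f$, $g$, or $m$. Then
\[
q(z)\coloneqq f_k(m\,x_i(z)\,\dot s_i)
\]
is a polynomial in $z$ with coefficients rational in the other variables, and $q(0)=f_{k-1}(m)$. By Lemma~\ref{lem:absorb}, the function $f_k$ is invariant under right multiplication by $x_i(z^{-1})$. So \eqref{eq:key} gives
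\[
q(z)=f_k\big(m\,x_i(z)\,\dot s_i\,x_i(z^{-1})\big)=f_k\big(m\,y_i(z^{-1})\,\alpha_i^\vee(z)\big)\in f_k(M)\subseteq K\cup\{0\}.
\]
Write $Qq=P$, where $P$ and $Q$ are polynomials with nonnegative coefficients and $Q\ne0$. Let $z^d$ be the lowest power of $z$ occurring in $Q$, and let $P_d$ and $Q_d$ be the coefficients of $z^d$ in $P$ and $Q$. Comparing coefficients of $z^d$ yields $q(0)=P_d/Q_d\in K\cup\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
We apply Proposition~\ref{prop:translate} three times. By Lemma~\ref{lem:delta}, it applies to $\Delta$ and the product $\dot w_0$. Since $M^\tr=M$, we find that $D$ is subtraction-free. Next we apply it to $D$ and $g$. Since $M^\iota=M$, we find that $f(a)\coloneqq D(a^\iota g)$ is subtraction-free. This function is right $U_+$-invariant, because $D$ is left $U_+$-invariant and $\iota$ preserves $U_+$. Finally, we apply the proposition to $f$ and $h$. Evaluating at the identity gives $D(h^\iota g)=f(h)\in K\cup\{0\}$.
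\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ and $h$ be the products given by Theorem~\ref{thm:MR} for $\Rtp{v}{w}$ and $\Rtp{v'}{w'}$, with distinct variables as parameters. By \eqref{eq:negative}, as the parameters run over the positive reals, the pair $(g\cdot B_+,\epsilon h\cdot B_+)$ runs over $\Rtp{v}{w}\times\Rtn{v'}{w'}$. By Lemma~\ref{lem:test}, this pair is opposed exactly where the polynomial $D(h^\iota g)$ is nonzero. If some pair is opposed, then this polynomial is not identically zero, so it lies in $K$ by Theorem~\ref{thm:sf}. It is therefore positive at all positive values of the parameters, and every pair is opposed.
\end{proof}

\begin{remark}
It would not be enough to keep track of positive values in Proposition~\ref{prop:translate}. The polynomial $(t-1)^2+z$ is positive for $t,z>0$, yet its specialization at $z=0$ vanishes at just one positive $t$. Working in $K$ rules out this behavior.
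\end{remark}

\section{Lusztig's conjecture via Gauss decomposition}\label{sec:tori}

\noindent This section proves Theorem~\ref{thm:tori} in the sharper form conjectured in \cite[Section 5]{Lus24}.

\subsection{Statement of the conjecture}
Let $(T_0)_{>0}$ be the identity component of $T_0(\RR)$, and let $G_{>0}\coloneqq U_-^{>0}(T_0)_{>0}U_+^{>0}$. An element of $U_-T_0U_+$ has unique factors in $U_-$, $T_0$, and $U_+$, which form its \newword{Gauss decomposition}. We use three basic facts from \cite[Sections 2 and 4, and Theorem 8.7]{Lus94}:
\begin{enumerate}[label=(L\arabic*), leftmargin=*, itemsep=2pt]
\item\label{L1} the sets $U_\pm^{>0}$ are semigroups, and $G_{>0}=U_+^{>0}(T_0)_{>0}U_-^{>0}$;
\item\label{L2} $U_\pm^{>0}$ is open in $U_\pm(\RR)$;
\item\label{L3} $\cB_{>0}=U_+^{>0}\cdot B_-$, and hence $\cB_{<0}=U_+^{<0}\cdot B_-$.
\end{enumerate}

\begin{theorem}[{Barkley and Karp \cite[Theorem 7.1]{BK26}}]\label{thm:conjecture}
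Let $g=g_1g_2$, where $g_1\in U_-^{>0}$, $g_2\in U_+^{<0}$, and $g\cdot B_-\in\cB_{<0}$.
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item\label{conj1} If $t\in T_0$ and $gtg^{-1}\in G_{>0}$, then $t\in(T_0)_{>0}$ and $\alpha_i(t)>1$ for all $i\in I$.
\item\label{conj2} There exists $p>0$ such that $gtg^{-1}\in G_{>0}$ whenever $t\in(T_0)_{>0}$ and $\alpha_i(t)>p$ for all $i\in I$.
\end{enumerate}
\end{theorem}

As observed in \cite{Lus24}, part \ref{conj2} implies Theorem~\ref{thm:tori}. Indeed, by \ref{L3} a totally positive maximal torus has the form $T=(g_1\cdot B_+)\cap(b^{-1}\cdot B_-)$ with $g_1\in U_-^{>0}$ and $b\in U_+^{>0}$. By \ref{L1} we can write $bg_1\in B_-g_2^{-1}$ with $g_2\in U_+^{<0}$. Then $g\coloneqq g_1g_2$ satisfies $g\cdot B_+=g_1\cdot B_+$ and $g\cdot B_-=b^{-1}\cdot B_-$. So $T=g\cdot T_0$, and \ref{conj2} applies. Since $\pi'$ in \cite[Theorem 1.2]{BK26} sends an element of $G_{>0}$ to the unique totally positive maximal torus containing it, this is the surjectivity asserted there.

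Lusztig expected that \ref{conj2} could be proved by adapting \cite[7.1]{Lus94}, and the argument below may be close to what he had in mind. For related spectral properties of totally positive elements, proved without canonical bases, see Guichard and Wienhard \cite{GW26}.

\subsection{Proof of the conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:conjecture}\ref{conj1}]
By \ref{L1}, the element $(gtg^{-1})g_1$ lies in $G_{>0}$. Its Gauss decomposition is $g_1\,t\,u$, where $u\coloneqq t^{-1}g_2tg_2^{-1}$. Hence $t\in(T_0)_{>0}$ and $u\in U_+^{>0}$. Let $\chi_i:U_+\to\CC$ be the homomorphism with $\chi_i(x_j(c))=\delta_{ij}c$. It is positive on $U_+^{>0}$ and negative on $U_+^{<0}$. From
\[
0<\chi_i(u)=(\alpha_i(t)^{-1}-1)\,\chi_i(g_2)
\]
we conclude that $\alpha_i(t)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjecture}\ref{conj2}]
By \ref{L3}, there is $b\in U_+^{>0}$ with $bg\in B_-$. Write $bg=\nu\sigma$ with $\nu\in U_-$ and $\sigma\in T_0$. Then $\nu\sigma g_2^{-1}$ is the Gauss decomposition of $bg_1\in G_{>0}$, so $\nu$ is real and $\sigma\in(T_0)_{>0}$. For $t\in(T_0)_{>0}$, put $\tau\coloneqq t\sigma^{-1}$. Since $g^{-1}=\sigma^{-1}\nu^{-1}b$, we have
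\[
gtg^{-1}=g_1\,(g_2\,\tau\nu^{-1}\tau^{-1})\,\tau b.
\]
Now let $\min_i\alpha_i(t)\to\infty$. Conjugation by $\tau$ contracts bounded subsets of $U_-$ to the identity, and conjugation by $\tau^{-1}$ does the same for $U_+$. In particular, the factor in parentheses is real and tends to $g_2$. It therefore eventually has a real Gauss decomposition $u_-du_+$, with $(u_-,d,u_+)\to(1,1,g_2)$. Then
\[
gtg^{-1}=(g_1u_-)\,(d\tau)\,(\tau^{-1}u_+\tau\,b).
\]
The outer factors are real and tend to $g_1$ and $b$, so by \ref{L2} they eventually lie in $U_-^{>0}$ and $U_+^{>0}$. The middle factor eventually lies in $(T_0)_{>0}$. Thus $gtg^{-1}\in G_{>0}$ once $\min_i\alpha_i(t)$ is large enough.
\end{proof}

\begin{thebibliography}{BKK21}

\bibitem[BH21]{BH21}
H.~Bao and X.~He.
Flag manifolds over semifields.
\emph{Algebra Number Theory} 15 (2021). arXiv:2003.13209.

\bibitem[BK26]{BK26}
G.~T. Barkley and S.~N. Karp.
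Totally nonnegative maximal tori and opposed Bruhat intervals.
arXiv:2604.03484, 2026.

\bibitem[BKK21]{BKK21}
P.~Baumann, J.~Kamnitzer, and A.~Knutson.
The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures.
\emph{Acta Math.} 227 (2021), 1--101.

\bibitem[BZ97]{BZ97}
A.~Berenstein and A.~Zelevinsky.
Total positivity in Schubert varieties.
\emph{Comment. Math. Helv.} 72 (1997), 128--166.

\bibitem[FZ99]{FZ99}
S.~Fomin and A.~Zelevinsky.
Double Bruhat cells and total positivity.
\emph{J. Amer. Math. Soc.} 12 (1999), 335--380.

\bibitem[FZ00]{FZ00}
S.~Fomin and A.~Zelevinsky.
Totally nonnegative and oscillatory elements in semisimple groups.
\emph{Proc. Amer. Math. Soc.} 128 (2000), 3749--3759.

\bibitem[GKL22]{GKL22}
P.~Galashin, S.~N. Karp, and T.~Lam.
Regularity theorem for totally nonnegative flag varieties.
\emph{J. Amer. Math. Soc.} 35 (2022), 513--579.

\bibitem[GW26]{GW26}
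O.~Guichard and A.~Wienhard.
Generalizing Lusztig's total positivity II: geometric properties.
arXiv:2606.10761, 2026.

\bibitem[Lus94]{Lus94}
G.~Lusztig.
Total positivity in reductive groups.
In \emph{Lie theory and geometry}, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[Lus20]{Lus20}
G.~Lusztig.
The flag manifold over the semifield $\mathbf{Z}$.
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 15 (2020).

\bibitem[Lus24]{Lus24}
G.~Lusztig.
Total positivity in the space of maximal tori.
arXiv:2411.05767, 2024.

\bibitem[MR04]{MR04}
B.~R. Marsh and K.~Rietsch.
Parametrizations of flag varieties.
\emph{Represent. Theory} 8 (2004), 212--242.

\bibitem[Rie99]{Rie99}
K.~Rietsch.
An algebraic cell decomposition of the nonnegative part of a flag variety.
\emph{J. Algebra} 213 (1999), 144--154.

\bibitem[RW08]{RW08}
K.~Rietsch and L.~Williams.
The totally nonnegative part of $G/P$ is a CW complex.
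\emph{Transform. Groups} 13 (2008), 839--853.

\bibitem[Spr98]{Spr98}
T.~A. Springer.
\emph{Linear algebraic groups}, second edition.
Progr. Math. 9, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
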